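\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\g}{\mathrm{g}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\Bisec}{\mathrm{Bisec}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dd}{\mathrm{d}}

\title[Negative bisectional curvature]{Negative bisectional curvature on symmetric domains and products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broder and Gaussier solved Mok's problem by constructing complete K\"ahler metrics with $\Bisec\leq-1$ on the polydisk from bounded holomorphic immersions. We replace the immersions by negative K\"ahler potentials and obtain such metrics on every bounded symmetric domain. In rank at least two we determine the optimal lower curvature bound: $\Ric\geq-Ck(r)^2$ can be achieved precisely when $\int^\infty \dd r/k(r)<\infty$.

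We then show that a product of two or more Riemann surfaces has a complete K\"ahler metric with $\Bisec\leq-1$ if and only if every factor has a Green function.

Finally, we prove that no complete torus-invariant K\"ahler metric on the bidisk has Riemannian sectional curvature at most $-1$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A complex manifold is \emph{complete hyperbolic} if its Kobayashi pseudodistance is a complete distance. By the Schwarz lemma, this holds whenever there is a complete K\"ahler metric with $\Bisec\leq-1$, the model being the ball. Mok asked whether the bidisk $\D^2$ has such a metric. Yang \cite{Yang} ruled out metrics whose curvature is also bounded below, and his theorem was extended in \cite{Zheng,Seshadri,SZ}. Tam--Yu \cite{TY} proved that no product has a complete K\"ahler metric with $\Bisec\leq-1$ and $\Ric\geq-C(1+r)^2$, where $r$ is the distance from a fixed point.

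Broder--Gaussier \cite{BG} recently answered Mok's question in the affirmative. Let $\mathcal B$ be the class of manifolds having a bounded holomorphic immersion into some $\C^N$ whose induced metric is complete. They showed that every member of $\mathcal B$ has a complete K\"ahler metric with $\Bisec\leq-1$, and that $\mathcal B$ is closed under products and proper immersions. The disk lies in $\mathcal B$ by a theorem of Jones \cite{Jones}. This method requires many bounded holomorphic functions, and it gives no lower estimate for the curvature.

\begin{question}
Which products, and which bounded symmetric domains, have a complete K\"ahler metric with $\Bisec\leq-1$? How fast must its Ricci curvature blow up?
\end{question}

Our first theorem extends the mechanism of \cite{BG}. For a smooth real function $\varphi$, we write $\g_\varphi$ for the Hermitian form $(\partial_k\partial_{\bar\ell}\varphi)$.

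\begin{theorem}\label{thm:mechanism}
Let $\mathcal P$ be the class of complex manifolds carrying a smooth function $\varphi<0$ such that $\g_\varphi$ is a complete metric with $\Bisec\leq0$. Every $X\in\mathcal P$ has a complete K\"ahler metric with $\Bisec\leq-1$. The class $\mathcal P$ contains $\mathcal B$ and is closed under finite products. If $X\in\mathcal P$ and a holomorphic immersion $Y\to X$ pulls some complete metric back to a complete metric, then $Y\in\mathcal P$.
\end{theorem}

\noindent The last assertion covers both proper immersions and coverings. The next theorem solves Mok's problem on all bounded symmetric domains, with the optimal lower curvature bound.

\begin{theorem}\label{thm:symmetric}
Every bounded symmetric domain $\Omega$ belongs to $\mathcal P$. Suppose that $\Omega$ has rank at least two, and let $k:[0,\infty)\to[1,\infty)$ be nondecreasing. Then $\Omega$ has a complete K\"ahler metric with
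\[
\Bisec\ \leq\ -1,\qquad \Ric\ \geq\ -Ck(r)^2
\]
for some constant $C$ if and only if $\int_0^\infty \dd r/k(r)<\infty$.
\end{theorem}

\noindent For example, on $\D^n$ with $n\geq2$, the bound $\Ric\geq-C(1+r)^2\log^{p}(2+r)$ is attainable exactly when $p>2$. The main point is the existence statement, while the obstruction refines the theorem of Tam--Yu. A domain with an irreducible factor of rank at least two never lies in $\mathcal B$ (Proposition~\ref{prop:notB}), so the mechanism of \cite{BG} does not apply to it.

For two families of factors, Theorem~\ref{thm:mechanism} accounts for all products that carry such metrics. A domain $X\subset\C^n$ is \emph{balanced} if $\lambda X\subset X$ whenever $|\lambda|\leq1$.

\begin{theorem}\label{thm:products}
Let $m\geq2$, and let each of $X_1,\dots,X_m$ be a Riemann surface or a balanced domain. Then $X_1\times\cdots\times X_m$ has a complete K\"ahler metric with $\Bisec\leq-1$ if and only if every $X_i$ belongs to $\mathcal P$. A Riemann surface belongs to $\mathcal P$ if and only if it has a Green function.
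\end{theorem}

\noindent Thus a product of two or more domains in $\mathbf P^1$ has such a metric exactly when each complement has positive logarithmic capacity. In \cite[Section 2]{BG}, this conclusion is obtained for the complements of certain specially constructed Cantor sets. Theorem~\ref{thm:products} also applies to powers of the complement of the middle-thirds Cantor set, on which every bounded holomorphic function is constant.

One may ask whether the bisectional curvature can be replaced by the Riemannian sectional curvature. Seshadri \cite{Seshadri} excluded this on products when the Ricci curvature is bounded below. Our metrics on $\D^n$ are invariant under the torus, and among invariant metrics the obstruction needs no lower bound.

\begin{theorem}\label{thm:sectional}
For $n\geq2$, no complete K\"ahler metric on $\D^n$ that is invariant under the rotations of the $n$ factors has sectional curvature at most $-1$.
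\end{theorem}

\noindent Two problems are left open. We have not been able to remove the invariance in Theorem~\ref{thm:sectional}, and we do not know whether Theorem~\ref{thm:products} holds for arbitrary factors.

\section{K\"ahler metrics with negative potentials}

\subsection{Curvature of Hermitian metrics}
We use the Chern curvature, with the conventions of \cite{BG}:
\[
\mathrm R_{i\bar jk\bar\ell}\ =\ -\partial_i\partial_{\bar j}\g_{k\bar\ell}+\g^{p\bar q}\,\partial_i\g_{k\bar q}\,\partial_{\bar j}\g_{p\bar\ell}.
\]
We put $\mathrm R(\xi,\eta):=\mathrm R_{i\bar jk\bar\ell}\xi^i\bar\xi^j\eta^k\bar\eta^\ell=\Bisec(\xi,\eta)|\xi|^2|\eta|^2$. By the Gauss equation, $\mathrm R(\xi,\eta)$ does not increase on passing to a complex submanifold. A local holomorphic vector field $s$ satisfies
\begin{equation}\label{eq:bochner}
\partial_\xi\partial_{\bar\xi}|s|^2\ =\ |\nabla_\xi s|^2-\mathrm R(\xi,s),\qquad
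\partial_\xi\partial_{\bar\xi}\log|s|^2\ \geq\ -\frac{\mathrm R(\xi,s)}{|s|^2},
\end{equation}
the latter where $s\neq0$. Hence $\Bisec\leq0$ if and only if $|s|^2$ is plurisubharmonic for every such $s$. The same formula applies to pullback bundles. This gives the following principle.

\smallskip
\noindent $(\ast)$ \emph{If a metric is a smoothly convergent sum, or an average, of pullbacks of metrics with $\Bisec\leq0$ under holomorphic maps, then it has $\Bisec\leq0$.}
\smallskip

A path is \emph{divergent} if it eventually leaves every compact set. A metric is complete exactly when all divergent paths have infinite length.

The next lemma is the basis of the known obstructions on products (see \cite{Yang,SZ,TY}).

\begin{lemma}\label{lem:necessary}
Let $\g$ be a Hermitian metric with $\Bisec\leq-1$ on $X\times Y$, where $\dim Y>0$, and let $y\in Y$. There is a smooth function $v<0$ on $X$ with $\g_v\geq\g|_{X\times\{y\}}$.
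\end{lemma}

\begin{proof}
Choose a holomorphic embedding $\sigma:\D\to Y$ with $\sigma(0)=y$. Let $\lambda(x,\zeta)$ be the squared length of $(0,\sigma'(\zeta))$ at $(x,\sigma(\zeta))$. By \eqref{eq:bochner}, $\partial_\zeta\partial_{\bar\zeta}\log\lambda\geq\lambda$, so the Ahlfors--Schwarz lemma gives $\lambda(x,0)\leq2$. Applying \eqref{eq:bochner} in the directions of $X$ shows that $v:=\log\lambda(\cdot,0)-1$ has the required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mechanism}}
For $\varphi=|f|^2-1$ with $f$ holomorphic, the metric in the following lemma is the pullback of the ball metric used in \cite{BG}. A related computation for Calabi's metrics on disk bundles appears in \cite{HCW}.

\begin{lemma}\label{lem:log}
Suppose that $\varphi<0$ and that $\h:=\g_\varphi$ is a metric with $\Bisec\leq0$. Then
\begin{equation}\label{eq:log}
\g\ :=\ \g_{-\log(-\varphi)}\ =\ \frac{\h}{|\varphi|}+\frac{\partial\varphi\otimes\bar\partial\varphi}{\varphi^2}
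\end{equation}
has $\Bisec\leq-1$. If $\h$ is complete, then so is $\g$.
\end{lemma}

\begin{proof}
In normal coordinates of order four for $\h$, centered at a given point,
\[
\varphi\ =\ \varphi_0+P(z,\bar z)+O(|z|^5),\qquad \varphi_0\ :=\ -c+2\,\mathrm{Re}\,\ell(z)+|z|^2 .
\]
Here $c>0$, $\ell$ is a holomorphic polynomial with $\ell(0)=0$, and $P$ has bidegree $(2,2)$. At the origin, $\mathrm R^{\h}_{i\bar jk\bar\ell}=-P_{i\bar jk\bar\ell}$.

The potential $-\log(c-2\,\mathrm{Re}\,w-|z|^2)$ defines the complex hyperbolic metric on a Siegel domain, for which $\mathrm R(\xi,\eta)=-|\xi|^2|\eta|^2-|\langle\xi,\eta\rangle|^2$. Its restriction to the graph $w=\ell(z)$ is $\g':=\g_{-\log(-\varphi_0)}$. Thus $\g'$ has $\Bisec\leq-1$. Since
\[
-\log(-\varphi)\ =\ -\log(-\varphi_0)+P/c+O(|z|^5),
\]
the metrics $\g$ and $\g'$ agree to first order at the origin, and there $\mathrm R^{\g}=\mathrm R^{\g'}+\mathrm R^{\h}/c$. This proves the curvature bound.

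Along a path of finite $\g$-length, $\log|\varphi|$ is bounded, by the second term of \eqref{eq:log}. The first term then shows that the path has finite $\h$-length.
\end{proof}

This proves the first assertion of Theorem~\ref{thm:mechanism}. If $f:X\to\C^N$ is a complete bounded immersion, then $|f|^2-\sup|f|^2-1$ shows that $X\in\mathcal P$. On a product, take the sum of the potentials of the factors.

Finally, let $f:Y\to X$ be an immersion, and suppose that $\g_1$ and $f^*\g_1$ are complete. Let $\varphi$ be a potential as in the definition of $\mathcal P$. A path of finite $f^*\g_\varphi$-length is mapped into a compact subset of $X$, on which $\g_\varphi$ and $\g_1$ are comparable. It therefore has finite $f^*\g_1$-length and is not divergent. Hence $\varphi\circ f$ shows that $Y\in\mathcal P$. \qed

\section{K\"ahler metrics on bounded symmetric domains}\label{sec:symmetric}

\noindent The Bergman metric is complete with $\Bisec\leq0$, but its potential is unbounded. We shall add up dilates of this potential, with weights chosen so that the sum is bounded and the metric remains complete.

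We use the following standard facts (see \cite{Loos,FK,Mok}). In its Harish-Chandra realization, $\Omega\subset\C^n$ is the open unit ball of a norm $\|\cdot\|$. Let $K$ be the Bergman kernel. The function $\Phi(z,w):=\log\big(K(z,w)/K(0,0)\big)$ extends to $\{\|z\|\,\|w\|<1\}$, holomorphically in $(z,\bar w)$, with $\Phi(z,0)=0$. Put $\Phi(z):=\Phi(z,z)$ and $\g_0:=\g_\Phi$. If $\gamma\in\mathrm{Aut}(\Omega)$ and $b=\gamma^{-1}(0)$, the transformation rule for $K$ gives
\begin{equation}\label{eq:transform}
\Phi(\gamma(u))\ =\ \Phi(\gamma(0))+\Phi(u)-2\,\mathrm{Re}\,\Phi(u,b).
\end{equation}

Suppose that $\Omega$ is irreducible of rank $\nu$. A point $z$ has singular values $\sigma_a=\tanh y_a$, with $y_1\geq\cdots\geq y_\nu\geq0$ and $\sigma_1=\|z\|$. Put $y_0=\sigma_0=0$. Then:
\begin{enumerate}
\item[(i)] $\Phi(z)=-p\sum_a\log(1-\sigma_a^2)$ for a constant $p>0$.
\item[(ii)] Each $y_a$ is Lipschitz with respect to $\g_0$.
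\item[(iii)] There is a Peirce decomposition $\C^n=\bigoplus_{0\leq a\leq b\leq\nu}V_{ab}$, common to all the points $tz$ with $0<t\leq1$. Its summands are orthogonal for $\g_0(0)$ and $\g_0(z)$, their dimensions do not depend on $z$, and $\g_0(z)=(1-\sigma_a^2)^{-1}(1-\sigma_b^2)^{-1}\g_0(0)$ on $V_{ab}$.
\end{enumerate}
For reducible $\Omega$, we apply these statements to each factor. In all cases, $y:=\operatorname{artanh}\|z\|$ is a proper function on $\Omega$ that is Lipschitz for $\g_0$.

\subsection{Construction of the metrics}\label{subsec:construction}
Here $\Omega$ may have any rank. Let $k\geq1$ be nondecreasing, with $I:=\int_0^\infty\dd r/k(r)<\infty$. Let $c\in(0,1]$, to be chosen below. Starting from $\rho_0:=0$, define
\[
A_m\ :=\ k(c\rho_{m-1})^{-2},\qquad \rho_m\ :=\ \rho_{m-1}+A_m^{1/2}\qquad(m\geq1).
\]
Then $\rho_m\to\infty$, since otherwise the $A_m$ would be bounded below. Hence $A_m$ decreases to $0$. As $\rho_m-\rho_{m-1}\leq1$,
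\[
\sum_m A_m\ =\ \sum_m\frac{\rho_m-\rho_{m-1}}{k(c\rho_{m-1})}\ \leq\ \int_0^\infty\frac{\dd\rho}{k(c\max\{\rho-1,0\})}\ \leq\ 1+\frac Ic .
\]
The weights $a_j:=A_j-A_{j+1}\geq0$ thus satisfy $\sum a_j\leq1$ and $\sum ja_j\leq1+I/c$.

Let $t_j:=(1-e^{-2j})^{1/2}$. By (i), $0\leq\Phi(t_jz)\leq C_0j$ on $\Omega$, where $C_0$ depends only on $\Omega$. Set
\[
C_1\ :=\ 1+3\sup\{|\Phi(u,w)|:\|u\|\leq\tfrac12,\ \|w\|\leq1\},\qquad M\ :=\ C_0(1+I/c)+C_1,
\]
and define
\[
\varphi(z)\ :=\ \sum_{j\geq1}a_j\Phi(t_jz)-M,\qquad \h\ :=\ \g_\varphi .
\]
The series converges smoothly on compact sets, and $-M\leq\varphi\leq-C_1$. By (iii), the Peirce spaces are $\h$-orthogonal, and on $V_{ab}$ we have
\begin{equation}\label{eq:eigen}
\h\ =\ \Big(\sum_j a_jt_j^2\,q_j(y_a)\,q_j(y_b)\Big)\g_0,\qquad q_j(s)\ :=\ \frac1{1+e^{-2j}\sinh^2s}.
\end{equation}

Let $A(s):=A_m$ for $m-1<s\leq m$, let $A(0):=A_1$, and put $\rho(s):=\int_0^sA^{1/2}$. Thus $\rho(m)=\rho_m$. Since $t_j^2\geq\frac12$, and $q_j(s)\geq\frac12$ for $s\leq j$, the terms with $j\geq y$ give
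\begin{equation}\label{eq:lower}
\h\ \geq\ \tfrac18A(y)\,\g_0 .
\end{equation}
It follows that the proper function $\rho(y)$ is Lipschitz for $\h$, with a constant $C_2$ depending only on $\Omega$. So $\h$ is complete, and it has $\Bisec\leq0$ by $(\ast)$. This proves that $\Omega\in\mathcal P$.

Let $\g$ be the metric \eqref{eq:log}, and let $r$ be the $\g$-distance from $0$. As $\g\geq\h/M$, we have $r\geq\rho(y)/(C_2\sqrt M)$. Since $c\sqrt M\to0$ as $c\to0$, we may fix $c$ so that $r\geq c\rho(y)$. The definition of $A_m$ now gives $A(y)^{-1}\leq k(r)^2$. By \eqref{eq:lower},
\[
\g_0\ \leq\ 8M\,k(r)^2\,\g .
\]
The existence statement of Theorem~\ref{thm:symmetric} therefore follows from Lemma~\ref{lem:log} and the next lemma.

\begin{lemma}
There is a constant $C$ such that $\Ric(\g)\geq-C\g_0$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$. All constants below are independent of $x$. Choose automorphisms $\gamma,\gamma_j$ with $\gamma(0)=x$ and $\gamma_j(0)=t_jx$, and put
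\[
f_j(\zeta)\ :=\ \gamma_j^{-1}(t_j\gamma(\zeta)),\qquad b_j\ :=\ \gamma_j^{-1}(0).
\]
Each $f_j$ is a self-map of $\Omega$ fixing $0$. By the Schwarz lemma, it maps $U:=\frac12\Omega$ into itself. Moreover, $\gamma^*\h=\sum a_jf_j^*\g_0$. By \eqref{eq:transform}, $\varphi(\gamma(\zeta))=\psi(\zeta,\zeta)$, where
\[
\psi(\zeta,\omega)\ :=\ \varphi(x)+\sum_ja_j\Big(\Phi(f_j(\zeta),f_j(\omega))-\Phi(f_j(\zeta),b_j)-\Phi(b_j,f_j(\omega))\Big).
\]
This function is holomorphic in $(\zeta,\bar\omega)$ on $U\times U$, and $|\psi|\geq1$ by the choice of $C_1$. The matrix
\[
\mathcal G_{k\bar\ell}(\zeta,\omega)\ :=\ -\frac{\psi_{k\bar\ell}}{\psi}+\frac{\psi_k\psi_{\bar\ell}}{\psi^2}
\]
restricts to $\gamma^*\g$ on the diagonal.

Write $|\xi|_\zeta$ for the $\gamma^*\h$-length of $\xi$ at $\zeta\in U$. It is comparable to $(\sum a_j|\dd f_j(\zeta)\xi|^2)^{1/2}$. The first and second derivatives of $\Phi$ are bounded on $\overline U\times\overline\Omega$, and $\sum a_j\leq1$. The Cauchy--Schwarz inequality therefore gives
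\[
|\psi_k\xi^k|\ \leq\ C|\xi|_\zeta,\qquad|\psi_{\bar\ell}\bar\eta^\ell|\ \leq\ C|\eta|_\omega,\qquad|\psi_{k\bar\ell}\xi^k\bar\eta^\ell|\ \leq\ C|\xi|_\zeta|\eta|_\omega .
\]
So $\mathcal G(\zeta,\omega)$ has bounded entries with respect to orthonormal bases for $|\cdot|_\zeta$ and $|\cdot|_\omega$. With $H:=\det\gamma^*\h$, this yields
\[
|\det\mathcal G(\zeta,\omega)|\ \leq\ C\,H(\zeta)^{1/2}H(\omega)^{1/2}.
\]

We have $|(\log q_j)'|\leq2$. By \eqref{eq:eigen} and (ii), the function $\log(\det\h/\det\g_0)$ is therefore Lipschitz for $\g_0$. Since $\gamma$ is an isometry of $\g_0$, it follows that $H\leq CH(0)$ on $U$. Also $\det\mathcal G(0,0)\geq M^{-n}H(0)$. Hence $\Delta:=\det\mathcal G/\det\mathcal G(0,0)$ is uniformly bounded on $U\times U$. The Cauchy estimates give, at the origin,
\[
-\Ric(\gamma^*\g)(\xi,\bar\xi)\ =\ \Delta_{\xi\bar\xi}-|\Delta_\xi|^2\ \leq\ C|\xi|_{\g_0}^2 .\qedhere
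\]
\end{proof}

\subsection{The obstruction}
A bounded symmetric domain of rank at least two contains a closed embedded bidisk, by the polydisk theorem \cite{Mok}. The following proposition thus completes the proof of Theorem~\ref{thm:symmetric}. The integral condition is the usual one for the Omori--Yau maximum principle (see \cite{PRS}).

\begin{proposition}
Let $(N,\g)$ be a complete K\"ahler manifold containing $\D^2$ as a closed complex submanifold. If $\Bisec\leq-1$ and $\Ric\geq-Ck(r)^2$, with $k\geq1$ nondecreasing, then $\int_0^\infty\dd r/k(r)<\infty$.
\end{proposition}

\begin{proof}
Let $S:=\D\times\{0\}$. Lemma~\ref{lem:necessary} provides $v<0$ on $S$ with $\g_v\geq\g|_S$. After translating the argument of $k$, we may assume that the base point $o$ lies at a distance $d>0$ from $S$.

Suppose that $\chi(t):=\int_0^t\dd s/k(s)$ is unbounded. For $\varepsilon>0$, the function $v-\varepsilon\chi(r)$ attains a maximum on $S$, at a point $z_0$ with $r_0:=r(z_0)\geq d$. As $\chi(t)\leq\chi(r_0)+(t-r_0)/k(r_0)$, the function $v-\varepsilon r/k(r_0)$ also has a maximum at $z_0$.

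Let $o'$ be the midpoint of a minimizing geodesic from $o$ to $z_0$, and put $\tilde r:=r_0/2+\mathrm{dist}(o',\cdot)$. This function is smooth near $z_0$, and $\tilde r\geq r$ with equality at $z_0$. Along the geodesic, $-Ck(r_0)^2\leq\Bisec\leq0$, because the Ricci curvature is a sum of bisectional curvatures. By polarization, the sectional curvatures there are at least $-C'k(r_0)^2$. Hessian comparison gives $\g_{\tilde r}\leq C''k(r_0)\g$ at $z_0$, where $C''$ does not depend on $\varepsilon$.

Since $v-\varepsilon\tilde r/k(r_0)$ has a local maximum on $S$ at $z_0$, we obtain $1\leq\varepsilon C''$. This is false for small $\varepsilon$.
\end{proof}

\subsection{Bounded immersions in higher rank}

\begin{proposition}\label{prop:notB}
If $\Omega$ has an irreducible factor of rank at least two, then $\Omega\notin\mathcal B$.
\end{proposition}

\begin{proof}
In such a factor, the space $V_{11}\oplus V_{12}\oplus V_{22}$ meets $\Omega$ in a Lie ball of dimension at least three \cite{Loos}. So $\Omega$ has a linear section isomorphic to
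\[
L\ :=\ \big\{z\in\C^3:|z|^2+(|z|^4-|z\cdot z|^2)^{1/2}<1\big\}.
\]
The boundary of $L$ contains the real unit sphere $\mathbf S^2$ and the $\mathrm{SO}(3)$-orbit of $e:=\frac12(1,\sqrt{-1},0)$. We show that a bounded holomorphic map $f:L\to\C^N$ sends almost every ray $t\mapsto tRe$, with $R\in\mathrm{SO}(3)$, to a path of finite length. All measures below are normalized.

Let $P$ be a homogeneous polynomial of degree $m\geq1$, with harmonic part $Y$. Then $P-Y$ is divisible by $z\cdot z$. Hence $P(Re)=Y(Re)$, and $\|Y\|\leq\|P\|$ in $L^2(\mathbf S^2)$. On harmonic polynomials of degree $m$, evaluation at $e$ annihilates all weight vectors for the rotations about the third axis, except the multiples of $Y_0:=(z_1-\sqrt{-1}z_2)^m$. We have $Y_0(e)=1$ and
\[
\|Y_0\|^2\ =\ \int_0^1(1-u^2)^m\,\dd u\ \geq\ \frac2{3\sqrt m}.
\]
Schur orthogonality gives
\[
\int_{\mathrm{SO}(3)}|P(Re)|^2\,\dd R\ =\ \frac{\|Y\|^2}{(2m+1)\|Y_0\|^2}\ \leq\ \frac{\|P\|^2}{\sqrt m}.
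\]

Let $f=\sum f_m$ be the homogeneous expansion. Parseval's identity on the disks $\zeta\mapsto\zeta x$, with $x\in\mathbf S^2$, gives $\sum\|f_m\|^2\leq\sup|f|^2$. The orbit of $e$ is invariant under unimodular scalars, so the $f_m$ are mutually orthogonal on it. Therefore
\[
\int_{\mathrm{SO}(3)}\int_0^1\Big|\frac{\dd}{\dd t}f(tRe)\Big|^2\sqrt{1-t}\ \dd t\,\dd R\ \leq\ \sum_{m\geq1}m^{3/2}\|f_m\|^2\int_0^1t^{2m-2}\sqrt{1-t}\ \dd t .
\]
The last integral is $O(m^{-3/2})$, so the sum is finite. Since $(1-t)^{-1/2}$ is integrable, the claim follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Products of Riemann surfaces and balanced domains}

\subsection{Surfaces with a Green function}
Let $X$ be a Riemann surface with Green function $G$, normalized to have the singularity $-\log|z|$, and fix $o\in X$. The function $G(o,\cdot)$ need not tend to zero at infinity. This difficulty is handled by the following result of Nakai \cite{Nakai}. We include a proof, which uses balayage and the positivity of the Green energy.

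\begin{lemma}\label{lem:evans}
There is a harmonic function $u\geq1$ on $X$ such that, for every $\varepsilon>0$, $u$ tends to infinity as one leaves the compact subsets of $F_\varepsilon:=\{G(o,\cdot)\geq\varepsilon\}$.
\end{lemma}

\begin{proof}
Fix $\varepsilon$ with $F_\varepsilon$ noncompact. Let $Z$ be the compact set of limit points of $F_\varepsilon$ in $\beta X\setminus X$, where $\beta X$ is the Stone--\v Cech compactification. Continuous functions $X\to[0,\infty]$ extend continuously to $Z$. The Green function is bounded outside any neighborhood of its pole. By Harnack's inequality, it therefore extends continuously to $X\times Z$ and is harmonic in the first variable. We have $\varepsilon\leq G(o,\cdot)\leq C$ on $Z$.

For a probability measure $\mu$ on $Z$, the function $u_\mu:=\int G(\cdot,y)\,\dd\mu(y)$ is positive and harmonic, with $\varepsilon\leq u_\mu(o)\leq C$. We claim that
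\begin{equation}\label{eq:energy}
\int_Zu_\mu\,\dd\mu\ =\ \infty .
\end{equation}
Let $W\Subset X$ be a smoothly bounded domain containing $o$, with Green function $G_W$ and harmonic measure $\omega$ at $o$. By balayage, there is a measure $\tau$ on $\partial W$ whose Green potential satisfies $G\tau=u_\mu$ on $\overline W$ and $G\tau\leq u_\mu$ on $X$. Fubini's theorem gives
\[
\int G\tau\,\dd\tau\ =\ \int u_\mu\,\dd\tau\ =\ \int_ZG\tau\,\dd\mu\ \leq\ \int_Zu_\mu\,\dd\mu .
\]
Also $G\omega=G(o,\cdot)-G_W(o,\cdot)$. Hence $\int G\omega\,\dd\omega=G\omega(o)$, which tends to $0$ as $W$ exhausts $X$. The Cauchy--Schwarz inequality for the energy gives
\[
\varepsilon^2\ \leq\ u_\mu(o)^2\ =\ \Big(\int G\tau\,\dd\omega\Big)^2\ \leq\ G\omega(o)\int_Zu_\mu\,\dd\mu .
\]
This proves \eqref{eq:energy}.

Let $\mathcal C$ be the convex set of real continuous functions on $Z$ that are majorized there by a positive harmonic function $v$ with $v(o)\leq1$. Fix $T>0$. If $\mathcal C$ missed the open convex set $\{f:\min_Zf>T\}$, the Hahn--Banach theorem would give a probability measure $\mu$ with $\int f\,\dd\mu\leq T$ for all $f\in\mathcal C$. Applied to the truncations of $u_\mu/C$, this contradicts \eqref{eq:energy}.

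Consequently, for each $m\geq1$ there is a positive harmonic function $v_m$ with $v_m(o)\leq1$, and with $v_m>4^m$ on $F_{1/m}$ outside a compact set. This is trivial when $F_{1/m}$ is compact. Take $u:=1+\sum2^{-m}v_m$.
\end{proof}

\begin{proposition}\label{prop:green}
A Riemann surface with a Green function belongs to $\mathcal P$.
\end{proposition}

\begin{proof}
For each $p\in X$, locally $e^{-G(p,\cdot)}=|f_p|$, where $f_p$ is holomorphic, $|f_p|<1$, and $f_p$ has a simple zero at $p$. Thus the form with potential $e^{-2G(p,\cdot)}$ is positive near $p$. Choose points $p_1,p_2,\dots$ such that these neighborhoods cover $X$. Let $\varphi_{\D}<0$ be a rotationally invariant potential on $\D$ given by Subsection~\ref{subsec:construction}, and let $u$ be as in Lemma~\ref{lem:evans}. Define
\[
\varphi\ :=\ \varphi_{\D}\big(e^{-G(o,\cdot)}\big)-\log u+\sum_{j\geq1}2^{-j}e^{-2G(p_j,\cdot)}-1 .
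\]
Then $\varphi<0$, and the series converges smoothly by the Cauchy estimates. Locally, the first term is $\varphi_{\D}\circ f_o$. The second is the pullback of the potential $-\log\mathrm{Re}\,w$ of the Poincar\'e metric on a half-plane. The terms of the series are pullbacks of the flat potential. Hence $\g_\varphi$ is a metric, and it has $\Bisec\leq0$ by $(\ast)$.

Suppose that a divergent path has finite length. Since $\g_{\varphi_{\D}}$ is complete and rotationally invariant, the first term forces $e^{-G(o,\cdot)}$ to stay away from $1$ along the path. So the path lies in some $F_\varepsilon$, and $u\to\infty$ along it. But $\g_\varphi\geq\partial u\otimes\bar\partial u/u^2$, so $\log u$ is bounded along the path. This contradiction proves completeness.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:products}}
If all the factors lie in $\mathcal P$, Theorem~\ref{thm:mechanism} provides the metric. A Riemann surface has a Green function exactly when it carries a nonconstant negative subharmonic function. Together with Proposition~\ref{prop:green}, this proves the last assertion of the theorem.

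Conversely, suppose that the product has a complete K\"ahler metric with $\Bisec\leq-1$, and let $X$ be a factor. Restriction to a slice gives a complete K\"ahler metric $\h$ on $X$ with $\Bisec\leq0$. Lemma~\ref{lem:necessary} gives $v<0$ with $\g_v\geq\h$. If $X$ is a Riemann surface, it therefore has a Green function and lies in $\mathcal P$.

If $X$ is a balanced domain, average $\h$ and $v$ over the action of the unit circle. The averaged metric has $\Bisec\leq0$ by $(\ast)$. It is complete, because the length of a path is at least the average of the old lengths of its rotations. We may therefore assume that $\h$ and $v$ are invariant.

Since $X$ is simply connected, the action has a moment map $\mu$, with $\mu(0)=0$ and $\mu_{\bar\ell}=\h_{k\bar\ell}z^k$. The K\"ahler condition and the invariance give
\[
\frac{\dd}{\dd t}\big(t^2\h_{k\bar\ell}(tz)\big)\ =\ 2t\,\mu_{k\bar\ell}(tz).
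\]
So $\varphi(z):=2\int_0^1\mu(tz)\,\dd t/t$ is an invariant potential for $\h$, with $\varphi(0)=0$. The function $v-\varphi$ is plurisubharmonic and invariant. The submean value inequality on the disks $\zeta\mapsto\zeta z$ gives $v-\varphi\geq v(0)$. Thus $\varphi+v(0)\leq v<0$, and $X\in\mathcal P$. \qed

\section{Invariant metrics do not have sectional curvature at most $-1$}

\noindent This section proves Theorem~\ref{thm:sectional}. The submanifold $\D^2\times\{0\}\subset\D^n$ is the fixed set of a subtorus and hence is totally geodesic. So we may take $n=2$. Suppose that $\g$ is a complete invariant K\"ahler metric on $\D^2$ with sectional curvature at most $-1$.

The metric has a potential depending only on $|z_1|$ and $|z_2|$, so complex conjugation is an isometry. Its fixed set $\Sigma:=(-1,1)^2$ is a complete, simply connected surface of curvature $\kappa\leq-1$. The coordinate axes of $\Sigma$ are geodesics, and the quadrant $Q:=(0,1)^2$ is convex. In the coordinates $t_i:=\log z_i^2<0$, the metric of $Q$ is
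\[
E\,\dd t_1^2+2F\,\dd t_1\dd t_2+G\,\dd t_2^2,\qquad E=\Psi_{11},\quad F=\Psi_{12},\quad G=\Psi_{22},
\]
where $\Psi$ is a constant multiple of the potential.

Up to a constant factor, $E=|z_1\partial_{z_1}|^2$ and $G=|z_2\partial_{z_2}|^2$. These functions are plurisubharmonic by \eqref{eq:bochner}, and invariant. Hence they are nondecreasing in $t_1$ and in $t_2$. Since $F_{t_1}=E_{t_2}\geq0$ and $F\to0$ as $t_1\to-\infty$, we have $F\geq0$. The Ahlfors--Schwarz lemma on the coordinate disks gives
\begin{equation}\label{eq:schwarz}
E\ \leq\ C/t_1^2,\qquad G\ \leq\ C/t_2^2 .
\end{equation}

Put $x:=\frac12\log(E/G)$. The plan is to show that the level curves of $x$ cut out a region whose area is both finite and infinite.

\begin{lemma}\label{lem:turning}
The function $x$ has no critical points in $Q$. On any arc of a level curve of $x$, the integral of the geodesic curvature has absolute value less than $2\pi$.
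\end{lemma}

\begin{proof}
Let $e_i$ be the unit vector in the direction of $\partial_{t_i}$. Let $\theta$ be the angle between $e_1$ and $e_2$, and put $c:=\cos\theta\in[0,1)$. The Christoffel symbols of the first kind are $\frac12\Psi_{ijk}$, so $\langle\nabla\partial_{t_i},\partial_{t_j}\rangle=\frac12\dd\Psi_{ij}$. The connection form of the oriented orthonormal frame beginning with $e_1$ is therefore
\[
\frac{E\,\dd F-F\,\dd E}{2E\sqrt{EG-F^2}}\ =\ -\tfrac12\cot\theta\ \dd x-\tfrac12\dd\theta .
\]
Rotating by $\theta/2$, we see that the unit vectors in the directions $e_1\pm e_2$ are parallel along the level curves of $x$. It suffices to prove that $\nabla x$ is never a nonpositive multiple of $e_1-e_2$. The angle between $\nabla x$ and this frame then stays in an open interval of length $2\pi$.

The curvature of a Hessian metric in dimension two (see \cite{Shima}) is given by
\[
4\kappa\,(EG-F^2)\ =\ |\nabla F|^2-\langle\nabla E,\nabla G\rangle .
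\]
Put $\alpha=e_1\log E$, $\beta=e_2\log E$, $\gamma=e_1\log G$ and $\delta=e_2\log G$. These numbers are nonnegative. The symmetry of $\Psi_{ijk}$ gives $e_1F=\beta\sqrt{EG}$ and $e_2F=\gamma\sqrt{EG}$. So $\kappa<0$ reads
\[
\alpha\gamma+\beta\delta-\beta^2-\gamma^2-c(\alpha\delta-\beta\gamma)\ >\ 0 .
\]
If $\nabla x=\lambda(e_1-e_2)$, then $\alpha-\gamma=\delta-\beta=p$, where $p:=2\lambda(1-c)$. The inequality becomes $p\big((1-c)(\beta+\gamma)-cp\big)>0$. This forces $p>0$, and so $\lambda>0$.
\end{proof}

The difference $x-\log(z_1/z_2)$ extends smoothly to $\Sigma$. For each $b\in\mathbf R$, exactly one component $L_b$ of $\{x=b\}$ therefore issues from the origin. It is smooth up to the origin, and it does not accumulate at any other point of the axes. Hence it leaves every compact subset of $\Sigma$.

The Killing field of the diagonal rotation restricts to a Jacobi field on each geodesic from the origin. By Rauch's theorem, its length tends to infinity with the distance. Hence $E+G\to\infty$ along $L_b$. Since $E=e^{2b}G$ there, \eqref{eq:schwarz} shows that $L_b$ converges to the corner $(1,1)$.

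The curve $L_b$ thus divides $Q$ into two parts. Let $Q_b$ be the part adjacent to the sides $\{z_2=0\}$ and $\{z_1=1\}$. For $b>0$, let $W_b\subset Q_0$ be the region between $L_0$ and $L_b$. These regions increase with $b$. They exhaust $Q_0$, since $x$ is bounded on any compact path joining a given point of $Q_0$ to $L_0$.

After interchanging the variables if necessary, there are points $P_j\in L_0$ tending to the corner, with $|t_1(P_j)|\leq|t_2(P_j)|$.

\begin{lemma}
The area of $Q_0$ is at most $5\pi$.
\end{lemma}

\begin{proof}
Fix $b>0$. Starting at $P_j$, increase $t_1$ and keep $t_2$ fixed. This segment eventually lies in $Q_b$, so it meets $L_b$ at a point $P_j'$. By the monotonicity of $E$ and \eqref{eq:schwarz}, the length from $P_j$ to $P_j'$ is at most
\[
\sqrt{E(P_j')}\,|t_1(P_j)|\ =\ e^b\sqrt{G(P_j')}\,|t_1(P_j)|\ \leq\ e^b\sqrt C .
\]
The geodesics from $P_j$ to $P_j'$ lie in $Q$ and have bounded length, so they leave every compact subset of $\Sigma$ as $j\to\infty$. Each contains a subarc that crosses $W_b$ from $L_0$ to $L_b$. This subarc cuts off a triangle $T_j\subset W_b$ with a vertex at the origin. Every compact subset of $W_b$ lies in $T_j$ for large $j$.

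The three exterior angles of $T_j$ are at most $\pi$. The Gauss--Bonnet formula and Lemma~\ref{lem:turning} give
\[
\mathrm{Area}(T_j)\ \leq\ -\int_{T_j}\kappa\ \leq\ 2\pi+2\pi+3\pi-2\pi\ =\ 5\pi .
\]
Let $j\to\infty$, and then $b\to\infty$.
\end{proof}

To finish, let $\varrho$ be the distance in $\D^2$ to the totally geodesic disk $\{z_2=0\}$. It is convex, hence plurisubharmonic \cite{GW}. Being invariant, it is nondecreasing in $|z_1|$. The two coordinate disks meet orthogonally, so
\[
\varrho(z_1,z_2)\ \geq\ \varrho(0,z_2)\ =\ \mathrm{dist}\big(0,(0,z_2)\big),
\]
which tends to infinity as $|z_2|\to1$. The unit neighborhood of the axis $\{z_2=0\}$ in $Q$ therefore lies in $\{z_2\leq1-\varepsilon\}$ for some $\varepsilon>0$. Since $L_0$ converges to $(1,1)$, the part of this neighborhood with $z_1$ close to $1$ is contained in $Q_0$.

Consequently $Q_0$ contains infinitely many disjoint geodesic half-disks of radius one, each of area at least $\pi/2$. This contradicts the last lemma and proves Theorem~\ref{thm:sectional}. \qed

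\begin{thebibliography}{HCW}

\bibitem[BG]{BG} K. Broder and H. Gaussier, \emph{Curvature of hyperbolic complex manifolds}, arXiv:2606.05452 (2026).

\bibitem[FK]{FK} J. Faraut and A. Kor\'anyi, \emph{Function spaces and reproducing kernels on bounded symmetric domains}, J. Funct. Anal. 88 (1990).

\bibitem[GW]{GW} R. E. Greene and H. Wu, \emph{On the subharmonicity and plurisubharmonicity of geodesically convex functions}, Indiana Univ. Math. J. 22 (1973).

\bibitem[HCW]{HCW} Y. Hao, M. Chen and A. Wang, \emph{On the negatively pinched properties of the disc bundles over negatively pinched K\"ahler manifolds}, arXiv:2509.04179 (2025).

\bibitem[Jo]{Jones} P. W. Jones, \emph{A complete bounded complex submanifold of $\C^3$}, Proc. Amer. Math. Soc. 76 (1979).

\bibitem[Lo]{Loos} O. Loos, \emph{Bounded symmetric domains and Jordan pairs}, University of California, Irvine, 1977.

\bibitem[Mo]{Mok} N. Mok, \emph{Metric rigidity theorems on Hermitian locally symmetric manifolds}, World Scientific, 1989.

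\bibitem[Na]{Nakai} M. Nakai, \emph{Green potential of Evans type on Royden's compactification of a Riemann surface}, Nagoya Math. J. 24 (1964).

\bibitem[PRS]{PRS} S. Pigola, M. Rigoli and A. G. Setti, \emph{Maximum principles on Riemannian manifolds and applications}, Mem. Amer. Math. Soc. 174 (2005).

\bibitem[Se]{Seshadri} H. Seshadri, \emph{Negative sectional curvature and the product complex structure}, Math. Res. Lett. 13 (2006).

\bibitem[SZ]{SZ} H. Seshadri and F. Zheng, \emph{Complex product manifolds cannot be negatively curved}, Asian J. Math. 12 (2008).

\bibitem[Sh]{Shima} H. Shima, \emph{The geometry of Hessian structures}, World Scientific, 2007.

\bibitem[TY]{TY} L.-F. Tam and C. Yu, \emph{Complex product manifolds and bounds of curvature}, Asian J. Math. 14 (2010).

\bibitem[Ya]{Yang} P. Yang, \emph{On K\"ahler manifolds with negative holomorphic bisectional curvature}, Duke Math. J. 43 (1976).

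\bibitem[Zh]{Zheng} F. Zheng, \emph{Curvature characterization of certain bounded domains of holomorphy}, Pacific J. Math. 163 (1994).

\end{thebibliography}

\end{document}
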